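\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}
\def\var{\varepsilon}
\def\EE{\mathcal E}

\begin{document}

\title[A short proof of blow up on a curve]{A short proof of log log blow up on a curve for the quintic Schr\"odinger equation on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godet proved that the focusing quintic Schr\"odinger equation on a rotationally symmetric surface has an open set of radial $H^2$ data whose solutions concentrate on a circle at the log log speed. We give a short proof of this theorem. The outgoing radiation, the refined virial estimate and the Lyapunov functional of the usual argument are replaced by a crude bound on the mass flux and one virial identity with an explicit weight. No Strichartz or smoothing estimate is used.
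\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u=-|u|^4u,\qquad t\ge0,\ x\in M,
\end{equation}
on a complete Riemannian surface $M$. Its flow preserves the mass and the energy,
\[
\int_M|u|^2\qquad\text{and}\qquad \frac12\int_M|\nabla u|^2-\frac16\int_M|u|^6 .
\]
The question is where and how fast a solution can become singular.

We first review the flat case. On the line, the quintic equation is $L^2$-critical and has a stable blow up regime with speed
\[
\|\nabla u(t)\|_{L^2}\sim\left(\frac{\log|\log(T-t)|}{T-t}\right)^{1/2}.
\]
Such solutions were first constructed by Perelman \cite{Per}. Merle and Rapha\"el developed the theory in $H^1$, proving the upper bound on the speed in \cite{MR05,MR03} and the lower bound in \cite{MR04,MR06}. Rapha\"el \cite{Rap} showed that this one dimensional dynamics produces radial solutions in $\R^2$ which blow up on a circle. For higher dimensions see \cite{RS,HR}, and for several rings see the recent preprint \cite{Zhao}. In these constructions of rings, the lower bound comes from the method of \cite{MR06}. One constructs the radiation emitted by the bubble, computes its exponentially small amplitude, linearizes a second time around it, and builds a Lyapunov functional. By a different method, which uses no ansatz and whose tools include Carleman inequalities, Kwak and Kwon \cite{KK} obtained a time averaged log log bound for radial solutions of the $L^2$-critical equation in dimension at least two.

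Outside Euclidean space, the log log regime was obtained on domains by Planchon and Rapha\"el \cite{PR}, and on curved surfaces by Godet \cite{God}. Our purpose is to give a simpler proof of Godet's theorem. Here is a short form of it; the full statement is Theorem \ref{main}.

\begin{thm}[Godet \cite{God}]\label{short}
Let $M$ be a rotationally symmetric surface, subject to \eqref{growth} if it is not compact. For all data in a nonempty open set of radial $H^2$ functions, the solution of \eqref{nls} blows up in finite time, on a circle, at the log log speed.
\end{thm}

\begin{rem}
The main simplification is in the lower bound on the speed, proved in Sections \ref{secb} and \ref{secw} without any radiation. Since no sharp exponential rate is then needed, the profile can be taken from the implicit function theorem. Moreover, the geometry enters the modulation analysis only through a small source term, and one $H^1$ estimate replaces the chain of fractional estimates outside the curve in \cite{God}. From the log log theory we import only the one dimensional spectral property, a linear inequality which \cite{God} also imports. The method does not give the exact constant in the speed, which is not part of Godet's theorem.
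\end{rem}

\begin{rem}
Several ideas are borrowed. The parameter $b$, the orthogonality conditions, the virial estimate \eqref{virial} and the use of a local mass to control $b$ are due to Merle and Rapha\"el \cite{MR05,MR03,MR06}. The reduction to one dimension is due to Rapha\"el \cite{Rap}, and truncated solutions are treated as solutions of a forced equation in \cite{Fan,Zhao}. The $H^2$ pseudo-energy comes from \cite{RS,God}. In Section \ref{secw}, the nonlinear term is absorbed in the manner of Ogawa and Tsutsumi \cite{OT}, the conjugation by the square root of the weight is as in \cite{KMM}, and logarithmically convex weights are a standard tool in unique continuation \cite{EKPV}. We have not found the weight of Lemma \ref{weight}, or Proposition \ref{lifetime}, in the literature.
\end{rem}

\section{Preliminaries}

On $M$ or on $\R$, we write $(f,g)=\mathrm{Re}\int f\overline g$, $\|f\|=\|f\|_{L^2}$ and $N(f)=|f|^4f$. The real and imaginary parts of $f$ are $f_1$ and $f_2$. We fix a smooth even function $\phi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

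\subsection{The surfaces}\label{geom}
As in \cite{God}, $M$ is $S^2$ or $\R^2$ with a smooth metric
\[
dr^2+h(r)^2d\theta^2,\qquad 0<r<\rho,
\]
where $\rho<\infty$ for $S^2$ and $\rho=\infty$ for $\R^2$. In the second case we assume
\begin{equation}\label{growth}
h'\le Ch\quad\text{and}\quad h\ge1/C\qquad\text{for }r\ge1 .
\end{equation}
We denote by $H^1_{\rm r}$ and $H^2_{\rm r}$ the spaces of radial functions in the domains of $(I-\Delta)^{1/2}$ and $I-\Delta$.

\begin{rem}
Only $h'\le Ch$ is displayed in \cite{God}, where it has to be understood away from the pole. The lower bound on $h$ is used there in the proof of Proposition 1. It is not a further restriction, since it follows from $h'\le Ch$ as soon as the energy is defined on $H^1_{\rm r}$. Indeed, let $a\ge2$ and $m_k=\int_{|r-a|\le2^{-k}}h\,dr$. Testing the embedding $H^1_{\rm r}\subset L^6$ on a trapezoid function gives $m_{k+1}\le C64^km_k^3$. If $Cm_0^2\le1/8$, then $m_k\le8^{-k}m_0$ by induction, which contradicts $h(a)>0$. Hence $1\lesssim m_0\lesssim h(a-1)$.
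\end{rem}

\subsection{Radial Sobolev inequalities}

\begin{lem}\label{sob}
For $f\in H^2_{\rm r}$,
\[
\|f\|_{L^\infty}\lesssim\|f\|_{H^1}^{0.99}\|f\|_{H^2}^{0.01},\qquad
\|\nabla f\|_{L^4}^2\lesssim\|f\|_{H^1}\|f\|_{H^2}.
\]
\end{lem}

\begin{proof}
On a compact part of $M$, these are two dimensional Gagliardo--Nirenberg inequalities. If $\rho=\infty$ and $r\ge1$, then $\Delta f=f_{rr}+\frac{h'}hf_r$ gives
\[
-\partial_r|f|^2\le2|f||f_r|,\qquad-\partial_r|f_r|^2\le2|f_r||\Delta f|+2C|f_r|^2 .
\]
Integrating to infinity and using $h\gtrsim1$, we get $|f|^2\lesssim\|f\|_{H^1}^2$ and $|f_r|^2\lesssim\|f\|_{H^1}\|f\|_{H^2}$ for $r\ge1$. This suffices.
\end{proof}

Regarding $N$ as a map of $\R^2$, we have
\begin{equation}\label{chain}
\Delta N(f)=N'(f)\Delta f+N''(f)(f_r,f_r).
\end{equation}
So $N$ is Lipschitz on bounded subsets of $H^2_{\rm r}$. By Duhamel's formula, each $u_0\in H^2_{\rm r}$ gives a unique maximal solution $u\in C([0,T);H^2_{\rm r})\cap C^1([0,T);L^2)$. If $T<\infty$, then $\|u(t)\|_{H^2}\to\infty$ as $t\to T$.

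\subsection{Approximate profiles and coercivity}
For functions on $\R$, set $\Lambda=\frac12+y\partial_y$ and
\[
E(f)=\frac12\|f_y\|^2-\frac16\int|f|^6,\qquad E'(f)=-f_{yy}-N(f),\qquad P(f)=(f_y,if).
\]
The operator $\Lambda$ is antisymmetric, and scaling gives
\begin{equation}\label{poho}
(E'(f),\Lambda f)=2E(f).
\end{equation}
The ground state $Q=3^{1/4}\cosh^{-1/2}(2y)$ solves $E'(Q)+Q=0$. With $L_+=-\partial_y^2+1-5Q^4$ and $L_-=-\partial_y^2+1-Q^4$, we have $\ker L_+=\R Q'$ and
\begin{equation}\label{alg}
\begin{gathered}
L_+\Lambda Q=-2Q,\qquad L_-(yQ)=-2Q',\qquad L_-(y^2Q)=-4\Lambda Q,\\
(y^2Q,\Lambda Q)=-\|yQ\|^2 .
\end{gathered}
\end{equation}
Let $\mathcal Y^k_a$ be the Banach space of even $C^k$ functions whose derivatives of order at most $k$ are $O(e^{-a|y|})$.

\begin{pro}[\textbf{Profiles}]\label{profile}
There are $c_0\in(0,1/2)$ and a $C^1$ curve $b\mapsto Q_b\in\mathcal Y^4_{1/2}$, defined near $0$, with $Q_0=Q$ and $\partial_bQ_b|_{b=0}=-\frac i4y^2Q$, such that, with $\Gamma_b=e^{-c_0/|b|}$,
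\begin{gather}
E'(Q_b)+Q_b-ib\Lambda Q_b=\Psi_b,\qquad|\Psi_b|+|\partial_y\Psi_b|\lesssim\Gamma_be^{-|y|/4},\label{eqQb}\\
\|Q_b\|^2=\|Q\|^2+\tfrac14\|yQ\|^2b^2+O(b^4),\qquad E(Q_b)=O(\Gamma_b).\label{massQb}
\end{gather}
\end{pro}

\begin{proof}
For $0<a<1$, the operator $L_+:\mathcal Y^4_a\to\mathcal Y^2_a$ is an isomorphism, because it is an injective compact perturbation of $-\partial_y^2+1$. By the implicit function theorem, for every real even $W$ with small $C^2$ norm, the equation
\[
-R''+R-R^5=WR
\]
has a real solution $R=Q+O(\|W\|_{C^2})$ in $\mathcal Y^4_{3/4}$, which depends smoothly on $W$. Fix a small $\eta>0$ and take $W_b=\frac14b^2y^2\phi(by/\eta)$ for $|b|<\eta$. Then $\|W_b\|_{C^2}\lesssim\eta^2$, and the solution $R_b$ is $C^1$ in $b\ne0$. We have
\[
(L_++O(\eta^2))(R_b-Q)=W_bR_b,\qquad(L_++O(\eta^2))\partial_bR_b=(\partial_bW_b)R_b,
\]
where $O(\eta^2)$ denotes potentials of that size in $C^2$. The right hand sides are $O(b^2)$ and $O(|b|)$ in $\mathcal Y^2_{2/3}$. Hence $R_b-Q=O(b^2)$ and $\partial_bR_b=O(|b|)$ in $\mathcal Y^4_{2/3}$, and $R_b$ is $C^1$ in this space at $b=0$ as well.

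Set $Q_b=e^{-iby^2/4}R_b$. The equation in \eqref{eqQb} holds with $\Psi_b=(W_b-\frac14b^2y^2)Q_b$. This vanishes for $|y|\le\eta/|b|$, so we may take $c_0=\eta/4$. Pairing \eqref{eqQb} with $\Lambda Q_b$ gives $2E(Q_b)=(\Psi_b,\Lambda Q_b)$. Finally, pairing $L_+(R_b-Q)=\frac14b^2y^2Q+O(b^4)$ with $\Lambda Q$ gives $2(R_b-Q,Q)=\frac14\|yQ\|^2b^2+O(b^4)$.
\end{proof}

For $f\in H^1(\R)$, let $\EE(f)=\int|f_y|^2+\int|f|^2e^{-|y|}$. By Cauchy--Schwarz,
\begin{equation}\label{point}
|f(y)|^2\lesssim(1+|y|)\,\EE(f).
\end{equation}
Any other exponentially decaying weight would give an equivalent quantity. Define also
\begin{align*}
\mathcal B(f)&=(L_+f_1,f_1)+(L_-f_2,f_2),\\
H(f)&=\int|f_y|^2+\int yQ^3Q'\,(10f_1^2+2f_2^2),\\
\Pi(f)&=(f_1,Q)^2+(f_1,\Lambda Q)^2+(f_1,yQ)^2\\
&\quad+(f_2,\Lambda Q)^2+(f_2,\Lambda^2Q)^2+(f_2,Q')^2 .
\end{align*}
We quote two linear inequalities.

\begin{pro}[\textbf{Coercivity and spectral property}, \cite{Wei,MR05}]\label{spec}
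There is $c>0$ such that every $f\in H^1(\R)$ with $\Pi(f)=0$ satisfies
\[
\mathcal B(f)\ge c\|f\|_{H^1}^2,\qquad H(f)\ge c\,\EE(f).
\]
\end{pro}

The second is the spectral property, proved in dimension one in \cite{MR05}; see also \cite{FMR} for its statement. The first is the usual consequence of Weinstein's results \cite{Wei} that $L_-\ge0$ with kernel $\R Q$ and that $L_+\ge0$ on $Q^\perp$. Indeed, the null directions of $\mathcal B$ on $\{f_1\perp Q\}$ are $\Lambda Q$, $Q'$ and $iQ$, and $\Pi(f)=0$ excludes them. By projection, both inequalities hold for all $f$ if we decrease $c$ and subtract $C\,\Pi(f)$ on the right.

\section{Full statement and setting of the proof}

\subsection{The theorem}
Fix $\bar r\in(0,\rho)$ and $d>0$ with $[\bar r-4d,\bar r+4d]\subset(0,\rho)$. Fix smooth functions $\chi,\psi$ of $r$, with values in $[0,1]$, such that
\[
\chi=\begin{cases}1&\text{if }|r-\bar r|\le3d,\\0&\text{if }|r-\bar r|\ge4d,\end{cases}\qquad
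\psi=\begin{cases}0&\text{if }|r-\bar r|\le d,\\1&\text{if }|r-\bar r|\ge2d.\end{cases}
\]

\begin{thm}\label{main}
Let $M$ be as in Section \ref{geom}. There is a nonempty open set $\mathcal P\subset H^2_{\rm r}$ such that, for $u_0\in\mathcal P$, the solution of \eqref{nls} has a finite lifespan $T$. Moreover, there are parameters $\lambda(t)>0$, $r(t)\in(0,\rho)$, $\gamma(t)\in\R$, $b(t)>0$, with $b(t)\to0$ as $t\to T$, and a function $u^*\in L^2(M)$ with the following properties.

\noindent 1) Decomposition. We have
\begin{equation}\label{decomp}
u(t,r)=\frac{\chi(r)}{\sqrt{\lambda(t)}}\,Q_{b(t)}\Big(\frac{r-r(t)}{\lambda(t)}\Big)e^{i\gamma(t)}+\tilde u(t,r),
\end{equation}
and $\tilde u(t)\to u^*$ in $L^2(M)$ as $t\to T$.

\noindent 2) Concentration on a curve. The radius $r(t)$ has a limit $r(T)\in(0,\rho)$, and
\[
|u(t)|^2\rightharpoonup\|Q\|_{L^2(\R)}^2\,\delta_{r(T)}+|u^*|^2
\]
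as measures, where $\delta_{r(T)}=h(r(T))\,d\theta$ is the length measure on $\{r=r(T)\}$.

\noindent 3) Speed. There is $C=C(u_0)$ such that, for all $t\in[0,T)$,
\[
\frac1C\left(\frac{\log|\log(T-t)|}{T-t}\right)^{1/2}\le\|\nabla u(t)\|_{L^2(M)}\le C\left(\frac{\log|\log(T-t)|}{T-t}\right)^{1/2}.
\]
\end{thm}

\begin{rem}
In \cite{God}, 1) is written without $\chi$ and with the truncated profiles $\tilde Q_b$ of \cite{MR03}. These are supported in $|y|\le2/b$ and tend to $Q$ in $L^2$ as $b\to0$. We shall have $b\to0$ and $\lambda/b\to0$, so the two bubbles differ by $o(1)$ in $L^2(M)$. The statement of \cite{God} therefore holds with the same parameters and the same $u^*$.
\end{rem}

\subsection{The initial data and the bootstrap}
Every $w$ close enough in $L^2(\R)$ to the orbit of $Q$ under scaling, translation and phase can be written as
\begin{equation}\label{modul}
w(r)=\lambda^{-1/2}e^{i\gamma}\,v\Big(\frac{r-r_w}\lambda\Big),\qquad v=Q_b+\var,
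\end{equation}
with $b$ and $\|\var\|$ small and
\begin{equation}\label{orth}
(\var,\Lambda Q_b)=(\var,yQ)=(\var,i\Lambda^2Q_b)=(\var,i\Lambda Q_b)=0 .
\end{equation}
The parameters are unique ($\gamma$ modulo $2\pi$) and are $C^1$ functions of $w\in L^2$. This is the implicit function theorem. At $w=Q$, the derivatives of $\var$ with respect to $\lambda,r_w,\gamma,b$ are $\Lambda Q$, $Q'$, $-iQ$, $\frac i4y^2Q$. So the Jacobian matrix of \eqref{orth} is triangular, with diagonal
\[
\|\Lambda Q\|^2,\qquad-\tfrac12\|Q\|^2,\qquad\|\Lambda Q\|^2,\qquad-\tfrac14\|yQ\|^2 .
\]

We apply this to $w(t)=\chi u(t)$, regarded as a function of $r\in\R$, and we write $r(t)=r_{w(t)}$. Norms of $u$ are taken on $M$, and norms of $w,v,\var$ on $\R$. Let $\alpha>0$ be small. Implicit constants do not depend on $\alpha$.

Let $\mathcal P$ be the set of $u_0\in H^2_{\rm r}$ such that $w_0=\chi u_0$ has a decomposition \eqref{modul}--\eqref{orth} with

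\smallskip
\noindent\textbf{A1.} $0<b_0<\alpha^2$, $\ \|\var_0\|_{H^1}<b_0^2$, $\ |r_0-\bar r|<d/4$;

\noindent\textbf{A2.} $\lambda_0<e^{-2/b_0}$;

\noindent\textbf{A3.} $|E(w_0)|+|P(w_0)|<1$;

\noindent\textbf{A4.} $\|u_0\|_{H^2}<\lambda_0^{-2.05}$, $\ \|\psi u_0\|_{H^1}<1$.

\begin{pro}
$\mathcal P$ is a nonempty open subset of $H^2_{\rm r}$.
\end{pro}

\begin{proof}
All the conditions are open. Let $0<\beta\ll\alpha^2$. By \eqref{massQb}, there is a real $a=1+O(\Gamma_\beta)$ such that $f=a\phi(\beta y)Q_\beta$ has zero energy. It has zero momentum because it is even. Since $\|f-Q_\beta\|_{H^1}\lesssim\Gamma_\beta$, its decomposition satisfies $|b-\beta|+\|\var\|_{H^1}\lesssim\Gamma_\beta$. Hence $\mu^{-1/2}f((r-\bar r)/\mu)$ belongs to $\mathcal P$ for all small $\mu>0$.
\end{proof}

Fix $u_0\in\mathcal P$. Let $[0,t^*)$ be the largest subinterval of $[0,T)$ on which the decomposition exists and satisfies

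\smallskip
\noindent\textbf{B1.} $0<b\le\alpha$, $\ \|\var\|_{H^1}\le\alpha$, $\ |r(t)-\bar r|\le d/2$;

\noindent\textbf{B2.} $\lambda\le e^{-1/b}$;

\noindent\textbf{B3.} $\lambda^2|E(w)|+\lambda|P(w)|\le\lambda^{1/2}$;

\noindent\textbf{B4.} $\|u\|_{H^2}\le\lambda^{-2.1}$, $\ \|\psi u\|_{H^1}\le\lambda^{-1/6}$.

\begin{pro}\label{boot}
If $\alpha$ is small enough, then $t^*=T<\infty$ and $\lambda(t)\to0$ as $t\to T$.
\end{pro}

\textbf{Outline of the proof.} In Sections \ref{seclin} to \ref{secout} we work on $[0,t^*)$ and prove Proposition \ref{boot}. The main point there is that $b$ can decrease only exponentially slowly, which also gives the upper bound on the speed. In Section \ref{secb} we show that $b$ never increases by more than a fixed factor, so that $\lambda^2\sim b\,(T-t)$. The solution is therefore essentially self-similar as long as $b$ is comparable to a given number $\beta$. In Section \ref{secw} we show that such a phase lasts at most $e^{C/\beta}$ in the variable $|\log(T-t)|$. This gives the lower bound on the speed, and Section \ref{secend} finishes the proof.

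\section{Reduction to the line and linearization}\label{seclin}

The sets $\{\chi=1\}$ and $\{\psi=1\}$ cover $M$. So \textbf{B1}, \textbf{B4}, Lemma \ref{sob} and mass conservation give
\begin{equation}\label{basic}
\begin{gathered}
\|u\|\lesssim1,\qquad\|\nabla u\|\sim\|w_r\|\sim\lambda^{-1},\qquad\|\psi u\|_{L^\infty}\lesssim\lambda^{-1/5},\\
\|u\|_{L^\infty}\lesssim\lambda^{-1/2},\qquad\|N(u)\|\lesssim\lambda^{-2},\qquad\|u_t\|+\|E'(w)\|\lesssim\lambda^{-2.1}.
\end{gathered}
\end{equation}
The function $w$ solves the one dimensional equation with a source,
\begin{equation}\label{eqw}
iw_t=E'(w)+F,\qquad F=\Big(2\chi'-\frac{h'}h\chi\Big)u_r+\chi''u+(\chi^5-\chi)N(u).
\end{equation}
Since $\psi=1$ on the support of $\chi^5-\chi$, we have
\begin{equation}\label{F}
\|F\|\lesssim\lambda^{-1}.
\end{equation}
In the time variable $s=\int_0^t\lambda^{-2}$, equation \eqref{eqw} becomes
\begin{equation}\label{eqv}
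v_s=-iE'(v)+\frac{\lambda_s}\lambda\Lambda v+\frac{r_s}\lambda v_y-i\gamma_sv-i\tilde F,
\end{equation}
where $\|\tilde F\|=\lambda^2\|F\|$. By \textbf{B2} and \textbf{B3},
\begin{equation}\label{small}
\|\tilde F\|+|E(v)|+|P(v)|\lesssim\lambda^{1/2}\le\Gamma_b .
\end{equation}

Write $\EE=\EE(\var)$. Then $\EE\le\alpha^2$, $\|\var\|_{L^\infty}^4\le\alpha^2\EE$ and $\int|\var|^6\le\alpha^4\EE$. We expand
\begin{equation}\label{expand}
\begin{gathered}
N(v)=N(Q_b)+Q^4(5\var_1+i\var_2)+N(\var)+\mathcal R,\\
|\mathcal R|\lesssim e^{-|y|/2}(b+|\var|)|\var|.
\end{gathered}
\end{equation}
With \eqref{eqQb}, this turns \eqref{eqv} into
\begin{equation}\label{eqlin}
v_s=\frac{\lambda_s}\lambda\Lambda v+\frac{r_s}\lambda v_y-i(\gamma_s-1)v+b\Lambda Q_b+L_-\var_2-iL_+\var_1+\mathcal S,
\end{equation}
where $\mathcal S=i(N(\var)+\mathcal R-\Psi_b-\tilde F)$. By \eqref{point},
\[
|(\mathcal S,Z)|\lesssim b\,\EE^{1/2}+\EE+\Gamma_b\qquad\text{whenever }|Z|\lesssim e^{-|y|/4}.
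\]

\section{Expansion of the conservation laws}

\begin{pro}\label{conserv}
We have
\begin{equation}\label{Pi}
\Pi(\var)^{1/2}\lesssim\alpha\,\EE^{1/2}+\Gamma_b .
\end{equation}
If $1\le A\le\infty$ and $\zeta:\R\to[0,1]$ satisfies $\zeta=1$ on $(-A,A)$ and $|\zeta'|\lesssim1/A$, then
\begin{equation}\label{locmass}
b^2+\EE+\|\zeta\var\|^2\le C\big(\|\zeta v\|^2-\|Q\|^2\big)+O(1/A).
\end{equation}
\end{pro}

\begin{proof}
By \eqref{eqQb} and \eqref{orth}, $(E'(Q_b),\var)=-(Q_b,\var)+O(\Gamma_b)$. Both $E(v)$ and $E(Q_b)$ are $O(\Gamma_b)$, so expanding $E(Q_b+\var)$ gives
\begin{equation}\label{energy}
2(\var,Q_b)=\|\var_y\|^2-\int Q^4(5\var_1^2+\var_2^2)+O(\alpha\EE+\Gamma_b).
\end{equation}
This bounds $(\var_1,Q)$ as required. Since $Q_b$ is even and $|P(\var)|\le\alpha\EE^{1/2}$, we have $P(v)=-2(\var_2,Q')+O(\alpha\EE^{1/2})$, which bounds $(\var_2,Q')$. The other four products in $\Pi(\var)$ are $O(b\,\EE^{1/2})$ by \eqref{orth}. This proves \eqref{Pi}.

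Next, $\|\zeta v\|^2=\|Q_b\|^2+2(\var,Q_b)+\|\zeta\var\|^2+O(1/A)$. Inserting \eqref{energy}, we get
\[
\|\zeta v\|^2=\|Q_b\|^2+\int(1-\zeta^2)|\var_y|^2+\mathcal B(\zeta\var)+O(\alpha\EE+\Gamma_b+1/A).
\]
We also have
\[
\Pi(\zeta\var)\lesssim\Pi(\var)+1/A,\qquad\EE\le\int(1-\zeta^2)|\var_y|^2+\|\zeta\var\|_{H^1}^2+O(1/A).
\]
Now \eqref{locmass} follows from Proposition \ref{spec}, \eqref{Pi}, \eqref{massQb} and $\Gamma_b\ll b^2$.
\end{proof}

\section{Differential estimates on the parameters}

\begin{pro}
We have
\begin{gather}
|r_s/\lambda|\lesssim\alpha\,\EE^{1/2}+\Gamma_b,\label{rs}\\
\frac d{ds}\Big(\log\lambda+\frac{(v,y^2Q)}{\|yQ\|^2}\Big)=-b+O(b^2+\EE).\label{ls}
\end{gather}
\end{pro}

\begin{proof}
Pair \eqref{eqlin} with each of the four functions $Z$ in \eqref{orth}, using
\begin{equation}\label{diff}
(v_s,Z)=b_s\big[(\partial_bQ_b,Z)-(\var,\partial_bZ)\big].
\end{equation}
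This gives a linear system whose matrix is within $O(\alpha)$ of the Jacobian matrix computed after \eqref{orth}. Hence
\[
|\lambda_s/\lambda|+|r_s/\lambda|+|\gamma_s-1|+|b_s|\lesssim b+\EE^{1/2}.
\]
By parity and \eqref{alg}, the equation for $Z=yQ$ now reads
\[
0=-\tfrac12\|Q\|^2\frac{r_s}\lambda-2(\var_2,Q')+O(\alpha\EE^{1/2}+\Gamma_b).
\]
With \eqref{Pi}, this gives \eqref{rs}. Pairing \eqref{eqlin} with $y^2Q$ gives
\[
\frac d{ds}(v,y^2Q)=-\|yQ\|^2\Big(\frac{\lambda_s}\lambda+b\Big)-4(\var_2,\Lambda Q)+O(b^2+\EE).
\]
Since $(\var_2,\Lambda Q)=O(b\,\EE^{1/2})$, this is \eqref{ls}.
\end{proof}

\begin{pro}[\textbf{Virial estimate}]
There are $c,C>0$ such that
\begin{equation}\label{virial}
b_s\ge c\,\EE-C\Gamma_b .
\end{equation}
\end{pro}

\begin{proof}
Pair \eqref{eqv} with $i\Lambda Q_b$. The terms in $\lambda_s$ and $\gamma_s$ vanish by \eqref{orth}. The term in $r_s$ equals $\frac{r_s}\lambda(\var_y,i\Lambda Q_b)$ by parity, and \eqref{rs} bounds it. Using \eqref{diff}, we obtain
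\[
\big(\tfrac14\|yQ\|^2+o(1)\big)b_s=-(E'(v),\Lambda Q_b)+O(\alpha\EE+\Gamma_b),
\]
where $o(1)\to0$ as $\alpha\to0$. By \eqref{poho},
\[
-(E'(v),\Lambda Q_b)=-2E(v)+(E'(Q_b),\Lambda\var)+(E'(v)-E'(Q_b),\Lambda\var).
\]
These pairings make sense because $v\in H^2$ has compact support. The first term on the right is $O(\Gamma_b)$. The second equals $-(\Lambda\Psi_b,\var)=O(\Gamma_b)$, by \eqref{eqQb} and \eqref{orth}. By \eqref{expand} and integration by parts, the third equals
\[
H(\var)-\frac13\int|\var|^6-(\mathcal R,\Lambda\var)=H(\var)+O(\alpha\EE).
\]
We conclude with Proposition \ref{spec} and \eqref{Pi}.
\end{proof}

\section{Integration of the estimates}\label{secint}

Let $\tau=\int_0^sb$, so that $dt=\lambda^2d\tau/b$. A prime will indicate the value at a second time $t'\ge t$. Since $\Gamma_b\lesssim\alpha b$, \eqref{virial} gives
\begin{equation}\label{intE}
\int_s^{s'}\EE\lesssim\alpha(1+\tau'-\tau).
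\end{equation}
As $(v,y^2Q)=\|yQ\|^2+O(\alpha)$, integrating \eqref{ls} yields
\begin{equation}\label{lam}
\tfrac12e^{-2(\tau'-\tau)}\le\lambda'/\lambda\le2e^{-(\tau'-\tau)/2}.
\end{equation}
In particular $\tau\le2|\log\lambda|$. From \eqref{virial} we also get
\begin{equation}\label{bslow}
\frac d{d\tau}\frac1b=-\frac{b_s}{b^3}\le e^{-c_0/(2b)}\le\frac12 .
\end{equation}
It follows that, for each $p>0$,
\begin{equation}\label{int}
\int_0^t\lambda^{-2-p}\lesssim_p\lambda(t)^{-p}|\log\lambda(t)|,\qquad
\int_t^{t^*}\lambda^{-2+p}\lesssim_p\frac{\lambda(t)^p}{b(t)}.
\end{equation}
To see this, pass to the variable $\tau$ and use \eqref{lam}. For the first integral use $1/b\le|\log\lambda|$, and for the second use $1/b'\le1/b+\tau'-\tau$. Taking $p=2$ shows that $t^*\lesssim\lambda_0^2/b_0\ll1$.

\medskip
\textbf{Improvement of B1.} By \eqref{F} and \eqref{rs}, the $t$-derivatives of $\|w\|^2$ and $r(t)$ are $O(\lambda^{-1})$. By \eqref{int}, these quantities vary by $O(\lambda_0/b_0)=O(b_0^2)$. Thus $|r(t)-\bar r|\le d/3$, and $\|v\|^2-\|Q\|^2\lesssim b_0^2$ by \textbf{A1}. Now \eqref{locmass} with $\zeta=1$ gives $b+\|\var\|_{H^1}\lesssim b_0<\alpha^2$.

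\medskip
\textbf{Improvement of B2.} By \eqref{lam}, \eqref{bslow} and \textbf{A2},
\[
|\log\lambda|-1/b\ge|\log\lambda_0|-1/b_0-\log2\ge1 .
\]

\textbf{Improvement of B3.} By \eqref{basic}--\eqref{F},
\[
\Big|\frac d{dt}E(w)\Big|\le\|E'(w)\|\|F\|\lesssim\lambda^{-3.1},\qquad
\Big|\frac d{dt}P(w)\Big|\le2\|w_r\|\|F\|\lesssim\lambda^{-2.1}.
\]
So \textbf{A3} and \eqref{int} give $\lambda^2|E(w)|+\lambda|P(w)|\lesssim\lambda^{0.9}|\log\lambda|$.

\section{Regularity outside the curve}\label{secout}

It remains to improve \textbf{B4}.

\begin{lem}\label{H2}
We have $\|u\|_{H^2}^2\lesssim\lambda^{-4.15}|\log\lambda|$.
\end{lem}

\begin{proof}
Let $E_2=\|\Delta u\|^2+(\Delta u,N(u))$. Since $N(u)$ is continuous in $H^2$, Duhamel's formula and \eqref{nls} give
\[
\frac d{dt}\|\Delta u\|^2=2(\Delta u,i\Delta N(u))=-2(u_t,\Delta N(u)).
\]
Taking difference quotients and using the symmetry of $\Delta$ and $N'(u)$, we find
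\[
\frac d{dt}(\Delta u,N(u))=(u_t,\Delta N(u))+(u_t,N'(u)\Delta u).
\]
By \eqref{chain}, $\frac d{dt}E_2=-(u_t,N''(u)(u_r,u_r))$. Now Lemma \ref{sob} and the one dimensional inequality $\|w_r\|_{L^\infty}^2\le\|w_r\|\|w_{rr}\|$ give
\[
\big\||u|^3|u_r|^2\big\|\lesssim\|w\|_{L^\infty}^3\|w_r\|_{L^\infty}\|w_r\|+\|\psi u\|_{L^\infty}^3\|\nabla(\psi u)\|_{L^4}^2\lesssim\lambda^{-4.05}.
\]
Thus $|\frac d{dt}E_2|\lesssim\lambda^{-6.15}$. Both $E_2(0)$ and $(\Delta u,N(u))$ are $O(\lambda^{-4.1})$, and \eqref{int} concludes the proof.
\end{proof}

\begin{lem}\label{ext}
Let $\varphi$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|r-\bar r|\ge2d$. Suppose that $r(t)$ stays at distance at least $\delta>0$ from $\operatorname{supp}\varphi$ on $[t_0,t^*)$. Then, on this interval,
\[
\|\varphi u(t)\|_{H^1}\le C_{\varphi,\delta}\big(1+\|\varphi u(t_0)\|_{H^1}\big)\lambda(t)^{-1/8}.
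\]
\end{lem}

\begin{proof}
We have $(i\partial_t+\Delta)(\varphi u)=[\Delta,\varphi]u-\varphi N(u)$. The $H^1$ norm of the right hand side is at most
\[
C_\varphi\|u\|_{H^2}+Ca(t)\big(\|\varphi u\|_{H^1}+C_\varphi\big),\qquad a(t)=\|u(t)\|_{L^\infty(\operatorname{supp}\varphi)}^4,
\]
where $C$ does not depend on $\varphi$. Using \eqref{basic} where $\psi=1$, and \eqref{modul} where $\chi=1$, we get $a\le C\lambda^{-4/5}+C\lambda^{-2}\EE+C_\delta$. By \eqref{intE} and \eqref{int},
\[
\int_{t_0}^ta\le C_\delta+C\alpha|\log\lambda(t)|,\qquad\int_0^t\|u\|_{H^2}\lesssim\lambda(t)^{-0.1}|\log\lambda(t)| .
\]
Gronwall's lemma gives the claim with $\lambda^{-0.1-C\alpha}|\log\lambda|$ in place of $\lambda^{-1/8}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Recall that $\lambda\le e^{-1/\alpha}$. Lemma \ref{H2}, and Lemma \ref{ext} with $\varphi=\psi$ and $t_0=0$, therefore improve \textbf{B4}. If $t^*<T$, the decomposition extends beyond $t^*$, we have $b(t^*)>0$ by \textbf{B2}, and all the inequalities \textbf{B1}--\textbf{B4} are strict at $t^*$. This contradicts maximality. Hence $T=t^*<\infty$. Then $\|u(t)\|_{H^2}\to\infty$, and \textbf{B4} forces $\lambda(t)\to0$.
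\end{proof}

By \eqref{lam}, $\tau\to\infty$ as $t\to T$. Since $|dr/dt|\lesssim\lambda^{-1}$ is integrable, $r(t)$ has a limit $r(T)$, with $|r(T)-\bar r|\le d/2$. From now on $\tilde u$ is defined by \eqref{decomp}.

\section{Almost monotonicity of \texorpdfstring{$b$}{b}}\label{secb}

Let $\underline b(t)=\min_{[0,t]}b$. We call $t_1$ a \emph{record time} if $b(t_1)=\underline b(t_1)$. At such a time there is little excess mass near the bubble, and we show that little can enter afterwards.

\begin{pro}\label{record}
Let $t_1$ be a record time, with parameters $b_1,\lambda_1,r_1$, and let $R=\lambda_1b_1^{-3}$. For all $t\in[t_1,T)$ we have $|r(t)-r_1|\le R/2$ and
\[
b(t)^2+\EE(t)+\int_{|r-r_1|\le R}|\tilde u(t)|^2\,dr\lesssim b_1^2 .
\]
\end{pro}

\begin{proof}
By \textbf{B2}, $R\ll1$. By \eqref{int}, $\int_{t_1}^T\lambda^{-1}\lesssim\lambda_1/b_1=b_1^2R$, which gives the bound on $r(t)$. Set
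\[
m(t)=\int\phi\Big(\frac{r-r_1}R\Big)^2|w|^2dr=\|\zeta v\|^2,\qquad\zeta(y)=\phi\Big(\frac{r(t)+\lambda(t)y-r_1}R\Big).
\]
Equation \eqref{eqw} gives $|dm/dt|\lesssim R^{-1}\|w_r\|+\|F\|\lesssim R^{-1}\lambda^{-1}$. Hence $|m(t)-m(t_1)|\lesssim b_1^2$.

At time $t_1$ we have $\|\zeta\var\|\lesssim b_1^2$. If $t_1=0$, this follows from \textbf{A1}. Otherwise $b_s(t_1)\le0$, so $\EE(t_1)\lesssim\Gamma_{b_1}$ by \eqref{virial}, and \eqref{point} gives $\|\zeta\var\|^2\lesssim b_1^{-6}\Gamma_{b_1}$.

With \eqref{massQb}, we conclude that $m(t)\le\|Q\|^2+Cb_1^2$ for all $t\ge t_1$. Since $\lambda(t)\le2\lambda_1$, we may apply \eqref{locmass} with $A=b_1^{-3}/4$, and the result follows.
\end{proof}

In particular $b(t')+\EE(t')^{1/2}\lesssim\underline b(t)\le b(t)$ for $t'\ge t$. Together with \eqref{rs}, this gives $|dr/d\tau|\lesssim\lambda$. Using \eqref{lam}, \eqref{int} and $dt=\lambda^2d\tau/b$, we obtain
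\begin{equation}\label{selfsim}
b\sim\underline b,\qquad T-t\sim\frac{\lambda(t)^2}{b(t)},\qquad|r(t)-r(T)|\lesssim\lambda(t).
\end{equation}

\section{Weighted virial estimate}\label{secw}

This section is independent of the previous ones and involves no profile. It bounds the time for which a solution of small energy can stay concentrated at a self-similar scale.

\begin{pro}\label{lifetime}
Let $K\ge1$, $0<\beta\le1$, and let $I$ be a compact interval. Let $V\in C(I;H^2(\R))\cap C^1(I;L^2(\R))$ have bounded support and solve
\begin{equation}\label{eqV}
iV_\sigma+V_{yy}+i\beta\Lambda V+N(V)=\hat F .
\end{equation}
Assume that $\int_I(|E(V)|+\|\hat F\|)\,d\sigma\le K$ and that, on $I$,
\[
\|V\|_{H^1}\le K,\qquad\|V\|_{L^2(|y|\le1)}\ge1,\qquad\|V\|\,\|V\|_{L^2(|y|\ge1)}\le\tfrac18 .
\]
Then $|I|\le e^{C_K/\beta}$.
\end{pro}

We first construct the weight. Fix a smooth function $\omega:[0,\infty)\to(0,1]$, equal to $1$ on $[0,1]$ and to $z^{-4}$ for $z\ge2$. Let $\kappa=16K^4$ and $\ell=C_1\kappa/\beta$, where $C_1$ is a large absolute constant. Define even functions $n$, $\Theta$ and $G$ by
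\[
n(y)=\begin{cases}\kappa y^2&\text{if }0\le y\le1,\\ \kappa(2y-1)\,\omega(y/\ell)&\text{if }y\ge1,\end{cases}
\]
\[
\Theta(y)=\exp\Big(-\int_{|y|}^\infty\frac{n(z)}z\,dz\Big),\qquad G=(y\Theta)'=(1+n)\Theta .
\]
They belong to $W^{2,\infty}(\R)$. Since $n\le2\kappa|y|\,\omega(|y|/\ell)$, we have
\begin{equation}\label{Glow}
G\ge\Theta(0)\ge e^{-C\kappa\ell}.
\end{equation}

\begin{lem}\label{weight}
The function
\[
U=(\log G)''+\frac{\beta^2y^2n}{(1+n)^2}
\]
satisfies $U\ge0$ on $\R$ and $U\ge\kappa/2$ on $[-1,1]$. Moreover $(\log G)'\ge-\sqrt U$ for $y>0$.
\end{lem}

\begin{proof}
We have $(\log G)'=\frac ny+\frac{n'}{1+n}$, which is nonnegative on $[0,\ell]$. On $[0,1]$,
\[
(\log G)''=\kappa+2\kappa\frac{1-n}{(1+n)^2}\ge\frac{3\kappa}4 .
\]
On $[1,\ell]$ we have $n\ge\kappa y$, so
\[
(\log G)''=\frac\kappa{y^2}-\frac{4\kappa^2}{(1+n)^2}\ge\frac{\kappa-4}{y^2}\ge0 .
\]
For $y\ge\ell$ we have $y|n'|+y^2|n''|\le Cn$ with $C$ absolute, and $1+n\le2\kappa y$. Therefore, if $C_1$ is large,
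\[
|(\log G)''|+\Big(\frac{n'}{1+n}\Big)^2\le\frac{Cn}{\ell^2}\le\frac{\beta^2n}{4\kappa^2}\le\frac{\beta^2y^2n}{(1+n)^2}.
\]
Thus $U\ge(\frac{n'}{1+n})^2$ in this region, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lifetime}]
\textbf{The identity.} Let $\varrho=|V|^2$ and $j=\mathrm{Im}(\overline VV_y)$. Up to the terms containing $\hat F$, equation \eqref{eqV} gives
\begin{align*}
\varrho_\sigma&=-2j_y-\beta(y\varrho)_y,\\
j_\sigma&=-\big(2|V_y|^2-\tfrac12\varrho_{yy}-\tfrac23\varrho^3\big)_y-\beta(2j+yj_y).
\end{align*}
Set
\[
J=\int(pj+q\varrho)\,dy,\qquad p=y(\Theta-1),\qquad q=\frac\beta2\int_0^yz\,n(z)\Theta(z)\,dz .
\]
The bound on $n$ shows that $p$, $p'$ and $q$ are $O(\kappa\ell^3)$; for $p$, use $|p|\le\int_0^\infty n$. Hence $|J|\le C_K\beta^{-3}$. Since $p'=G-1$ and $\beta(yp'-p)=2q'=\beta yn\Theta$, we find
\begin{equation}\label{J}
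\frac{dJ}{d\sigma}=\mathcal D-\frac23\int G\varrho^3-4E(V)+O_K(\beta^{-3}\|\hat F\|),
\end{equation}
where
\[
\mathcal D=\int\Big(2G|V_y|^2+2\beta yn\Theta\,j+\frac{\beta^2}2y^2n\Theta\,\varrho-\frac12G''\varrho\Big).
\]

\textbf{The quadratic term.} The first three terms of the integrand add up to
\[
2G\Big|V_y+\frac{i\beta yn}{2(1+n)}V\Big|^2+\frac{\beta^2y^2n}{2(1+n)^2}G\varrho ,
\]
and the modulus here is at least $|\partial_y|V||$. Put $f=\sqrt G\,|V|$. Integration by parts gives
\[
\int\Big(2G(\partial_y|V|)^2-\frac12G''\varrho\Big)=\int\Big(2f_y^2+\frac12(\log G)''f^2\Big).
\]
Consequently
\[
\mathcal D\ge\tfrac12D,\qquad D:=\int(f_y^2+Uf^2).
\]

\textbf{The nonlinear term.} On $[-1,1]$ we have $\varrho^2\le K^4\le U/8$, so $\int_{|y|\le1}G\varrho^3\le D/8$. For $y>0$, Lemma \ref{weight} gives
\[
(\sqrt G\varrho)_y=\big(2f_y-\tfrac12(\log G)'f\big)|V|\le\big(2|f_y|+\tfrac12\sqrt Uf\big)|V| .
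\]
Integrate from $y_0$ to $y\ge1$, and average over $y_0\in[0,1]$, where $\sqrt G\varrho\le\sqrt Uf|V|$. Arguing in the same way for $y\le-1$, we obtain
\[
\sup_{|y|\ge1}\sqrt G\varrho\le2\int\big(|f_y|+\sqrt Uf\big)|V|\le\sqrt{8D}\,\|V\| .
\]
Hence $\int_{|y|\ge1}G\varrho^3\le8D\|V\|^2\|V\|^2_{L^2(|y|\ge1)}\le D/8$.

\medskip
\textbf{Integration in time.} The last two steps, Lemma \ref{weight} and \eqref{Glow} give
\[
\mathcal D-\frac23\int G\varrho^3\ge\frac D3\ge\frac\kappa6\,\Theta(0)\int_{-1}^1\varrho\ge e^{-C\kappa\ell}.
\]
Integrating \eqref{J} over $I$, we get $e^{-C\kappa\ell}|I|\le C_K\beta^{-3}$. Since $\ell=C_1\kappa/\beta$, this is the claim.
\end{proof}

\section{Conclusion}\label{secend}

\textbf{The log log speed.} Let $k$ be an integer for which the interval
\[
I_k=\{t\in[0,T):2^{-k-1}<\underline b(t)\le2^{-k}\}
\]
is nonempty. With a large constant $K_1$, set $\beta=K_1^22^{-k}$ and
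\[
\mu=\sqrt{2\beta(T-t)},\qquad\sigma=\frac{|\log(T-t)|}{2\beta},\qquad V(\sigma,y)=\mu^{1/2}w(t,r(T)+\mu y).
\]
Then $d\sigma=dt/\mu^2$, and $V$ solves \eqref{eqV} with $\|\hat F\|=\mu^2\|F\|$. By \textbf{B3}, \eqref{F} and \eqref{int},
\[
\int(|E(V)|+\|\hat F\|)\,d\sigma=\int(|E(w)|+\|F\|)\,dt\lesssim\int_0^T\lambda^{-3/2}dt\lesssim1 .
\]
On $I_k$, \eqref{selfsim} gives $\mu\sim K_1\lambda$. Thus $\|V\|_{H^1}\lesssim K_1$ and
\[
\|V\|_{L^2(|y|\ge1)}\le\|Q\|_{L^2(|y|\ge K_1/C-C)}+C\alpha,\qquad\|V\|^2=\|Q\|^2+O(\alpha),
\]
where $\|Q\|^2=\sqrt3\,\pi/2$. Fix $K_1$ large, and then $\alpha$ small. Proposition \ref{lifetime} applies on every compact subinterval of $I_k$, with $K$ independent of $k$. So $|\log(T-t)|$ varies by at most $\exp(C2^k)$ on $I_k$. Summing over the intervals which meet $[0,t]$, we get
\begin{equation}\label{upb}
|\log(T-t)|\le|\log T|+e^{C/b(t)}.
\end{equation}
In particular $b(t)\to0$.

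In the other direction, \eqref{bslow} gives $\frac d{d\tau}e^{c_0/(2b)}\le1$. Also $\lambda^2\sim b\,(T-t)$ and $b\ge\lambda$, so $\lambda\gtrsim T-t$. Since $\tau\le2|\log\lambda|$, we deduce
\begin{equation}\label{lowb}
e^{c_0/(2b(t))}\le e^{c_0/(2b_0)}+C|\log(T-t)| .
\end{equation}
By \eqref{upb} and \eqref{lowb}, $1/b\sim\log|\log(T-t)|$ near $T$. Hence
\[
\|\nabla u(t)\|^2\sim\frac1{\lambda^2}\sim\frac1{b\,(T-t)}\sim\frac{\log|\log(T-t)|}{T-t}.
\]
The first and last expressions are continuous and positive on $[0,T)$, because $T\ll1$. This proves 3).

\medskip
\textbf{Convergence of $\tilde u$.} Let $t_1$ be a record time, with $b_1,r_1,R$ as in Proposition \ref{record}. Since $|r(T)-r_1|\le R/2$, there is a smooth $\varphi$, with values in $[0,1]$, which vanishes near $r(T)$ and equals $1$ for $|r-r_1|\ge R$. Apply Lemma \ref{ext} to $\varphi$, and to a second cut-off which vanishes near $r(T)$ and equals $1$ on $\operatorname{supp}\varphi$. With Lemma \ref{sob} and \eqref{nls}, we get, for $t$ near $T$,
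\[
\|\varphi u\|_{H^1}\le C'\lambda^{-1/8},\qquad\|\varphi N(u)\|\le C'\lambda^{-4/5},\qquad\|\varphi u_t\|_{H^{-1}}\le C'\lambda^{-1}.
\]
Here $C'$ may depend on $\varphi$ and $u_0$. For $t'\ge t$ it follows, by \eqref{lam}, that
\[
\|\varphi u(t')-\varphi u(t)\|^2=2\int_t^{t'}\big(\varphi u_t(\xi),\varphi u(\xi)-\varphi u(t)\big)\,d\xi\le C'\int_t^T\lambda^{-9/8}.
\]
This tends to $0$ as $t\to T$, by \eqref{int}. The bubble in \eqref{decomp} tends to $0$ in $L^2(\operatorname{supp}\varphi)$, and $\|(1-\varphi)\tilde u\|\lesssim b_1$ by Proposition \ref{record}. Therefore
\[
\limsup_{t,t'\to T}\|\tilde u(t')-\tilde u(t)\|\lesssim b_1 .
\]
Since $b(t)\to0$, there are record times with $b_1$ arbitrarily small. So $\tilde u(t)$ has a limit $u^*$ in $L^2(M)$, which proves 1).

\medskip
\textbf{Convergence of the measures.} Let $S=u-\tilde u$. We know that $Q_b\to Q$ in $L^2(\R)$, $\lambda\to0$ and $r(t)\to r(T)$. A change of variables in the volume form $h\,dr\,d\theta$ then gives $|S|^2\rightharpoonup\|Q\|^2\delta_{r(T)}$. Moreover $|S|\rightharpoonup0$ weakly in $L^2(M)$, while $|\tilde u|\to|u^*|$ strongly. Thus $|S||\tilde u|\to0$ and $|\tilde u|^2\to|u^*|^2$ in $L^1(M)$. This proves 2), and completes the proof of Theorems \ref{short} and \ref{main}. \qed

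\begin{thebibliography}{99}

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. 10 (2008).

\bibitem{Fan} C. Fan, \emph{Log-log blow up solutions blow up at exactly $m$ points}, arXiv:1510.00961.

\bibitem{FMR} G. Fibich, F. Merle and P. Rapha\"el, \emph{Proof of a spectral property related to the singularity formation for the $L^2$ critical nonlinear Schr\"odinger equation}, Phys. D 220 (2006).

\bibitem{God} N. Godet, \emph{Blow up on a curve for a nonlinear Schr\"odinger equation on Riemannian surfaces}, arXiv:1204.3301.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{Blow-up solutions on a sphere for the 3d quintic NLS in the energy space}, Anal. PDE 5 (2012).

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space}, J. Amer. Math. Soc. 30 (2017).

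\bibitem{KK} B. Kwak and S. Kwon, \emph{A universal bound on the blow-up rate for the focusing mass-critical nonlinear Schr\"odinger equation}, arXiv:2602.21968.

\bibitem{MR03} F. Merle and P. Rapha\"el, \emph{Sharp upper bound on the blow-up rate for the critical nonlinear Schr\"odinger equation}, Geom. Funct. Anal. 13 (2003).

\bibitem{MR04} F. Merle and P. Rapha\"el, \emph{On universality of blow-up profile for $L^2$ critical nonlinear Schr\"odinger equation}, Invent. Math. 156 (2004).

\bibitem{MR05} F. Merle and P. Rapha\"el, \emph{The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation}, Ann. of Math. 161 (2005), 157--222.

\bibitem{MR06} F. Merle and P. Rapha\"el, \emph{On a sharp lower bound on the blow-up rate for the $L^2$ critical nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 19 (2006).

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solutions for the one-dimensional nonlinear Schr\"odinger equation with critical power nonlinearity}, Proc. Amer. Math. Soc. 111 (1991), 487--496.

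\bibitem{Per} G. Perelman, \emph{On the formation of singularities in solutions of the critical nonlinear Schr\"odinger equation}, Ann. Henri Poincar\'e 2 (2001).

\bibitem{PR} F. Planchon and P. Rapha\"el, \emph{Existence and stability of the log-log blow-up dynamics for the $L^2$-critical nonlinear Schr\"odinger equation in a domain}, Ann. Henri Poincar\'e 8 (2007).

\bibitem{Rap} P. Rapha\"el, \emph{Existence and stability of a solution blowing up on a sphere for an $L^2$-supercritical nonlinear Schr\"odinger equation}, Duke Math. J. 134 (2006).

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Standing ring blow up solutions to the $N$-dimensional quintic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 290 (2009).

\bibitem{Wei} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).

\bibitem{Zhao} Y. Zhao, \emph{Construction of ring blow-up solutions for radial nonlinear Schr\"odinger equation in dimension $3$}, arXiv:2612.28064.

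\end{thebibliography}

\end{document}
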